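\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Real}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dent}{\operatorname{Dz}}
\newcommand{\szlenk}{\operatorname{Sz}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A direct computation of the weak$^*$ dentability index of $C([0,\alpha])$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula
$\dent(C([0,\omega^{\omega^\alpha}]))=\omega^{1+\alpha+1}$ of H\'ajek, Lancien
and Proch\'azka. The upper estimate comes from one elementary lemma on tilting a
slice, and uses neither the Szlenk index, nor Bochner spaces, nor the isomorphic
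classification of $C(K)$ spaces. The same proof works for every ordinal $\alpha$
and every compact space $K$ whose height lies in
$(\omega^\alpha,\omega^{\alpha+1}]$.
\end{abstract}

\maketitle

\section{Introduction}

The index $\szlenk(X)$, which goes back to Szlenk \cite{Sz}, counts the steps
needed to exhaust the dual ball of a Banach space $X$ by removing relatively
weak$^*$-open sets of small diameter. If only slices may be removed, one obtains
the weak$^*$-dentability index $\dent(X)$. Both indices and their applications
are surveyed in \cite{L}. The second one is harder to compute, because a small
slice of a part of a set need not be a slice of the whole set, and it is usually
estimated through the Szlenk index of an auxiliary space. In this note we show
that for $C(K)$ spaces it is simpler to work with the slices themselves.

We first fix the terminology. Let $X$ be a real Banach space. By an
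\emph{affine function} on $X^*$ we always mean a weak$^*$-continuous one, that
is, $h(x^*)=x^*(x)-t$ with $x\in X$ and $t\in\Real$. A \emph{half-space} is a
set $\{h>0\}$ with $h$ affine; thus $X^*$ is a half-space. For a
weak$^*$-compact set $D\subset X^*$ and $\eps>0$, put
\[
d_\eps D=D\setminus\bigcup\{H:\ H\text{ is a half-space and }\diam(H\cap D)<\eps\}.
\]
The iterates are $d_\eps^0D=D$, $d_\eps^{\xi+1}D=d_\eps(d_\eps^\xi D)$, and
$d_\eps^\xi D=\bigcap_{\zeta<\xi}d_\eps^\zeta D$ for limit $\xi$. Then
$\dent(X,\eps)$ is the first $\xi$ with $d_\eps^\xi B_{X^*}=\emptyset$ (or
$\infty$ if there is none), and $\dent(X)=\sup_{\eps>0}\dent(X,\eps)$. The
following properties are read off from the definition.
\begin{enumerate}
\item[(a)] $d_\eps^\xi D$ is weak$^*$-compact, and it is convex if $D$ is.
\item[(b)] $d_\eps^\xi D$ increases with $D$, and
$d_\eps^{\xi+\zeta}D=d_\eps^\zeta(d_\eps^\xi D)$.
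\item[(c)] $d^\xi_{|t|\eps}(y+tD)=y+t\,d_\eps^\xi D$ for $y\in X^*$ and $t\ne0$.
\end{enumerate}
The Cantor--Bendixson derived sets of a compact Hausdorff space $L$ are denoted
by $L^{(\xi)}$. They are closed, they increase with $L$, and
$(L^{(\xi)})^{(\zeta)}=L^{(\xi+\zeta)}$. If $L^{(\xi)}=\emptyset$ for a limit
ordinal $\xi$, then by compactness $L^{(\zeta)}=\emptyset$ for some $\zeta<\xi$.

Let us review what is known. For countable $\alpha$, Samuel \cite{Sa} proved that
$\szlenk(C([0,\omega^{\omega^\alpha}]))=\omega^{\alpha+1}$, and H\'ajek and
Lancien \cite{HL} found a direct proof. The weak$^*$-dentability index of these
spaces, and of $C(K)$ for $K$ of countable height, was determined by H\'ajek,
Lancien and Proch\'azka \cite{HLP}. Their formula was extended to all ordinal
intervals by Brooker \cite{Br}, to all scattered compact spaces by Causey
\cite{C1}, and to C$^*$-algebras by Cheng and Yu \cite{CY}. These four papers
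obtain the upper estimate from the inequality $\dent(X)\le\szlenk(L_2(X))$ and a
transfinite analysis of the dual ball of the Bochner space. The successor step of
that analysis rests on isomorphisms between spaces of continuous functions in
\cite{HLP} and \cite{Br}, and on estimates for the derived sets of a sum in
\cite{C1} and \cite{CY}. Another possibility is to combine Causey's short
calculation of $\szlenk(C(K))$ in \cite{C3}, which uses a characterization of the
index by weakly null trees, with the general theorem that
$\szlenk(X)\le\omega^\beta$ implies $\dent(X)\le\omega^{1+\beta}$ (H\'ajek and
Schlumprecht \cite{HS}; see also \cite{C2}). That theorem is again proved through
Bochner spaces.

Our proof uses none of these results. From functional analysis it needs only the
Riesz representation theorem and the definitions above. (In return, it says
nothing about $\szlenk(L_2(C(K)))$.) Its main point is that the part of a
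half-space which survives the derivation can be cut again by a half-space on
which a prescribed convex function is almost affine. Applied to a weighted total
variation, this lowers the height of the set on which the measures live. Applied
to a quadratic form, it gives a slice of small diameter.

Several ingredients have antecedents. That almost normed measures concentrate on
a smaller compact set is the idea of \cite{HL}. Our weighted total variation is
a variant of the dual of the Grasberg norm, which Causey \cite{C3} uses on the
predual side to produce subsets of smaller height. Perturbing a functional to
find small slices is classical, see \cite{Bo}. Results on how the slice
derivation removes a slice that is small in a weaker sense, proved by other
means, appear in \cite{R} and \cite[Section 4]{LPR}. The lower estimate follows
known lines, as indicated below. The contribution of this note is the proof of
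the upper estimate.

\begin{thm}[\cite{HLP} for $\alpha<\omega_1$, \cite{Br} in general]\label{t:main}
For every ordinal $\alpha$,
\[
\dent(C([0,\omega^{\omega^\alpha}]))=\omega^{1+\alpha+1}.
\]
\end{thm}

\begin{proof}
The derived set of order $\omega^\alpha$ of $K=[0,\omega^{\omega^\alpha}]$ is
$\{\omega^{\omega^\alpha}\}$. We shall use only that $K$ is a compact Hausdorff
space with
\begin{equation}\label{e:height}
K^{(\omega^\alpha)}\ne\emptyset
\qquad\text{and}\qquad
K^{(\omega^{\alpha+1})}=\emptyset .
\end{equation}
We identify $C(K)^*$ with the space of signed Radon measures on $K$ and write $B$
for its closed unit ball. Our first goal is the inequality
\begin{equation}\label{e:upper}
\dent(C(K))\le\omega^{1+\alpha+1}.
\end{equation}
The tool is the following lemma, valid in any dual space.

\begin{lem}\label{l:tilt}
Let $D_0\supset D_1\supset\cdots$ be bounded subsets of $X^*$ and let $H$ be a
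half-space that meets $\bigcap_jD_j$. Let $\mathcal A$ be a family of affine
functions whose supremum $\Phi$ satisfies $0\le\Phi\le M<\infty$ on $D_0$. Then
for every $\rho>0$ there are $j<\omega$, $a\in\mathcal A$ and a half-space $G$
such that
\[
G\cap D_{j+1}\ne\emptyset
\qquad\text{and}\qquad
G\cap D_j\subset H\cap\{\Phi-a<\rho\}.
\]
\end{lem}

\begin{proof}
Write $H=\{h>0\}$, with $h$ scaled so that $h>M+\rho$ at some point of
$\bigcap_jD_j$. The numbers $m_j=\sup_{D_j}(h+\Phi)$ are finite, non-increasing
and larger than $M+\rho$. So $m_{j+1}>m_j-\rho$ for some $j$. Since
$\Phi=\sup\mathcal A$, there is $a\in\mathcal A$ such that
$G=\{h+a>m_j-\rho\}$ meets $D_{j+1}$. On $G\cap D_j$ we have
\[
h+\Phi\le m_j<h+a+\rho
\qquad\text{and}\qquad
h>m_j-\rho-a\ge m_j-\rho-M>0,
\]
which gives the inclusion.
\end{proof}

Inequality \eqref{e:upper} is the case $\beta=\alpha+1$, $L=K$, $D=B$,
$H=C(K)^*$, $\eta=0$ of the next statement.

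\begin{prop}\label{p:upper}
Let $\beta$ be an ordinal, let $L\subset K$ be closed with
$L^{(\omega^\beta)}=\emptyset$, and let $0\le\eta<\eps/4$. Suppose that
$D\subset B$ is weak$^*$-compact, that $H$ is a half-space, and that
\[
|\mu|(K\setminus L)\le\eta\quad\text{for all }\mu\in H\cap D.
\]
Then $H\cap d_\eps^{\,\omega^{1+\beta}}D=\emptyset$.
\end{prop}

\begin{proof}
We use induction on $\beta$, for all $L$, $\eta$, $D$ and $H$ at once. If $\beta$
is a limit ordinal, then $L^{(\omega^\gamma)}=\emptyset$ for some $\gamma<\beta$,
and the inductive hypothesis applies. In the two remaining cases we suppose that
$H$ meets $d_\eps^{\,\omega^{1+\beta}}D$ and derive a contradiction.

\smallskip
\emph{The case $\beta=0$.} Here $L$ is finite, say $L=\{p_1,\dots,p_n\}$. Choose
continuous functions $f_i:K\to[0,1]$ with disjoint supports and $f_i(p_i)=1$. Put
$T\mu=(\int f_i\,d\mu)_{i=1}^n$, and let $\norm{\cdot}_2$ be the Euclidean norm
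of $\Real^n$. For every measure $\lambda$ we have
$\lambda(\{p_i\})=\int f_i\,d\lambda-\int_{K\setminus L}f_i\,d\lambda$. As
$\sum_if_i\le1$, it follows that
\begin{equation}\label{e:norm}
\norm{\lambda}=\sum_{i=1}^n|\lambda(\{p_i\})|+|\lambda|(K\setminus L)
\le\sqrt n\,\norm{T\lambda}_2+2|\lambda|(K\setminus L).
\end{equation}
The function $\Phi(\mu)=\norm{T\mu}_2^2$ maps $B$ into $[0,1]$. It is the
supremum of the affine functions
$a_v(\mu)=2\langle v,T\mu\rangle-\norm{v}_2^2$, $v\in\Real^n$, because
$\Phi(\mu)-a_v(\mu)=\norm{T\mu-v}_2^2$.

Take $\rho>0$ with $2\sqrt{n\rho}+4\eta<\eps$, and apply Lemma~\ref{l:tilt} to
$D_j=d_\eps^jD$. We get $j$, $v$ and a half-space $G$ meeting $D_{j+1}$ such that
every $\mu\in G\cap D_j$ satisfies $|\mu|(K\setminus L)\le\eta$ and
$\norm{T\mu-v}_2<\sqrt\rho$. By \eqref{e:norm},
\[
\diam(G\cap D_j)\le2\sqrt{n\rho}+4\eta<\eps .
\]
So $G$ misses $d_\eps D_j=D_{j+1}$, a contradiction.

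\smallskip
\emph{The case $\beta=\gamma+1$.} Put $L_k=L^{(\omega^\gamma k)}$ for $k<\omega$,
and fix $n\ge1$ with $L_n=\emptyset$. The function
\[
w=\sum_{k=1}^n\one_{K\setminus L_k}
\]
is lower semicontinuous, and it equals $n-k$ on $L_k\setminus L_{k+1}$. For an
open set $U$ we have
$|\mu|(U)=\sup\{\int f\,d\mu: f\in C(K),\ |f|\le\one_U\}$. Summing over the sets
$K\setminus L_k$, we see that
\[
\Phi(\mu):=\int w\,d|\mu|=\sup\Big\{\int f\,d\mu:\ f\in C(K),\ |f|\le w\Big\}.
\]
Clearly $0\le\Phi\le n$ on $B$.

Let $\theta=\omega^{1+\gamma}$ and $D_j=d_\eps^{\,\theta j}D$, so that
$\bigcap_jD_j=d_\eps^{\,\omega^{1+\beta}}D$. Take $\rho>0$ with
$\eta+2\rho<\eps/4$. Lemma~\ref{l:tilt} gives $j$, a continuous function $f$ with
$|f|\le w$, and a half-space $G$ meeting $D_{j+1}$ such that every
$\mu\in G\cap D_j$ satisfies
\[
|\mu|(K\setminus L)\le\eta
\qquad\text{and}\qquad
\int(w-|f|)\,d|\mu|\le\Phi(\mu)-\int f\,d\mu<\rho .
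\]
Consider the set
\[
F=\{p\in L:\ w(p)-|f(p)|\le1/2\}.
\]
It is closed, since $w-|f|$ is lower semicontinuous, and Markov's inequality
yields
\begin{equation}\label{e:mass}
|\mu|(K\setminus F)\le\eta+2\rho\quad\text{for all }\mu\in G\cap D_j .
\end{equation}
Moreover $F^{(\omega^\gamma)}=\emptyset$. Indeed, $w$ is integer-valued and
$w-\frac12\le|f|\le w$ on $F$, so the sets
\[
F_k:=F\cap(L_k\setminus L_{k+1})
=\{p\in F:\ n-k-\tfrac12\le|f(p)|\le n-k\},\qquad 0\le k<n,
\]
are closed. They form a finite partition of $F$, so they are also relatively open
in $F$ and can be derived separately. Finally,
$F_k^{(\omega^\gamma)}\subset F_k\cap L_k^{(\omega^\gamma)}=F_k\cap L_{k+1}=\emptyset$.

In view of \eqref{e:mass}, the inductive hypothesis applies to $F$, $\eta+2\rho$,
$D_j$ and $G$. It says that $G$ misses $d_\eps^{\,\theta}D_j=D_{j+1}$, a
contradiction.
\end{proof}

We turn to the reverse inequality. The next lemma and its proof are essentially
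those of Causey \cite[Section 4]{C1}, and dyadic averages of Dirac measures were
already used for this purpose in \cite{HLP}. We include the argument to keep the
note self-contained.

\begin{lem}\label{l:dirac}
If $p\in K^{(\xi)}$, then $\delta_p\in d_1^{\,\omega\xi}B$.
\end{lem}

\begin{proof}
We use induction on $\xi$; only the step from $\xi$ to $\xi+1$ needs an argument.
Let $D=d_1^{\,\omega\xi}B$. For $m<\omega$, let $E_m$ be the set of uniform
probability measures on the $2^m$-point subsets of $K^{(\xi)}$. We claim that
$E_m\subset d_1^mD$. For $m=0$ this is the inductive hypothesis. Assume it for
$m$ and let $\mu\in E_{m+1}$. Splitting the support in half, we write $\mu$ as
the midpoint of two elements of $E_m$, each at distance $1$ from $\mu$. By
convexity $\mu\in d_1^mD$. Every half-space containing $\mu$ contains one of
these two elements, so $\mu\in d_1^{m+1}D$, and the claim follows.

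If $p\in K^{(\xi+1)}$, each neighborhood of $p$ contains infinitely many points
of $K^{(\xi)}$. Hence $\delta_p$ is in the weak$^*$-closure of every $E_m$, and
$\delta_p\in\bigcap_md_1^mD=d_1^{\,\omega(\xi+1)}B$.
\end{proof}

We conclude with the usual scaling argument (compare
\cite[Proposition 3.3]{L}). Let $\theta=\omega\cdot\omega^\alpha=\omega^{1+\alpha}$.
By \eqref{e:height} and Lemma~\ref{l:dirac}, the set $d_1^{\,\theta}B$ is
non-empty. It is convex and symmetric, so it contains $0$. For $n\ge1$ and
$y\in nB$, properties (c) and (b) now give
\[
y\in y+d_1^{\,\theta}B=d_1^{\,\theta}(y+B)\subset d_1^{\,\theta}\big((n+1)B\big).
\]
Thus $nB\subset d_1^{\,\theta}((n+1)B)$. By (b) and induction on $n$, we obtain
$0\in d_1^{\,\theta n}(nB)=n\,d_{1/n}^{\,\theta n}B$. Therefore
$\dent(C(K),1/n)>\theta n$ for all $n\ge1$, and
$\dent(C(K))\ge\theta\omega=\omega^{1+\alpha+1}$. Together with
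\eqref{e:upper}, this proves the theorem.
\end{proof}

No separable reduction is needed to pass to other compact spaces. The following
statement covers every infinite scattered compact space, and in particular every
infinite countable one.

\begin{thm}[\cite{HLP} for $\alpha<\omega_1$, \cite{C1} in general]
Let $\alpha$ be an ordinal and let $K$ be a compact Hausdorff space such that
$K^{(\omega^\alpha)}$ is non-empty and $K^{(\omega^{\alpha+1})}$ is empty. Then
$\dent(C(K))=\omega^{1+\alpha+1}$.
\end{thm}

\begin{proof}
These are the conditions \eqref{e:height}, and the proof of
Theorem~\ref{t:main} used nothing else about $K$.
\end{proof}

\end{document}
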